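\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OC}{\mathcal{O}_{\mathbb{C}_p}}
\newcommand{\orho}{\overline{\rho}}

\begin{document}
\title{Optimal integral estimates in $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\neq\bbQ_p$ be a finite extension of $\bbQ_p$. We find the best possible form of the estimate of Bannai and Kobayashi for the $p$-adic Fourier transform of Schneider and Teitelbaum. In the standard $p$-typical coordinate $t$ of the Lubin--Tate group, we compute the exact norm of the distribution with transform $t^k$ on locally analytic functions of any order $N$, and the exact norms of the generalized binomial polynomials. There is no restriction on $p$ or on the ramification. As an application, we determine exactly how far these polynomials are from giving an integral basis. We also show that for $N\ge1$ no choice of coordinate makes them orthogonal.
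\end{abstract}
\maketitle

\section{Introduction}

Congruences between special values of $L$-functions are often proved by writing the values as moments of a $p$-adic distribution, and then bounding the distribution in terms of a power series. On $\bbZ_p$ the second step loses nothing. Amice \cite{Am} proved that the functions $[n/p^N]!\binom xn$ form an orthonormal basis of the locally analytic functions of order $N$. Hence the norm of a distribution can be read off from the coefficients of its Amice transform.

Let $K\ne\bbQ_p$ be a finite extension of $\bbQ_p$. Schneider and Teitelbaum \cite{ST} extended the Amice transform to $K$-locally analytic distributions on $\cO_K$, with certain polynomials $P_n$ in place of the binomial polynomials. Bannai and Kobayashi \cite{BK} bounded the norm of a distribution in terms of its transform, and deduced that suitable multiples of the $P_n$ form an integral basis up to an explicit constant. Ardakov and Berger computed the valuation of $P_n$ at the Lubin--Tate period for certain powers $n$ of $p$ \cite{AB1}, and for all $n$ when $K=\bbQ_{p^2}$ \cite{AB2}. Katagiri \cite{Ka1,Ka2} extended the latter result to unramified $K$ and obtained the norms of the $P_n$ in that case. These works do not determine the norms of the distributions dual to the $P_n$, which are what the inequality of \cite{BK} bounds. In this article we compute both families of norms for every $K$.

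To state the results, let $v$ be the valuation of $\bbC_p$ with $v(p)=1$, and let $|\cdot|=p^{-v(\cdot)}$. Let $\pi$ be a uniformizer of $K$, $e$ the ramification index, and $q=p^h$ the order of the residue field. Put
$$d=eh,\qquad \kappa=\frac1{e(q-1)},\qquad\text{so that}\quad q\kappa=\kappa+\frac1e .$$
For $N\ge0$, let $LA_N$ be the space of functions $\cO_K\to\bbC_p$ given by a convergent power series on each disc $a+\pi^N\cO_K$. Let $\|f\|_{a,N}$ be the Gauss norm of $f(a+\pi^Ny)$, let $\|f\|_N=\max_a\|f\|_{a,N}$, and let $LA_{N,0}$ be the unit ball. For a distribution $\mu$ put
$$\|\mu\|_{a,N}=\sup_{f\in LA_{N,0}}\Bigl|\int_{a+\pi^N\cO_K}f\,d\mu\Bigr|,\qquad \|\mu\|_N=\max_a\|\mu\|_{a,N}.$$
Let $\cG$ be the Lubin--Tate group of $\pi$, with coordinate $t$, logarithm $\lambda$ and period $\varpi_p$. Define $P_n$ by $\exp(x\lambda(t))=\sum P_n(x)t^n$. For a rigid analytic function $\varphi=\sum c_kt^k$ on the open unit disc, $\mu_\varphi$ is the distribution with $\int P_k(x\varpi_p)\,d\mu_\varphi=c_k$. With $\orho(k)=\max_{m\ge k}|m!/\varpi_p^m|$, the main theorem \cite[Theorem 1.1]{BK} reads
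\begin{equation}\label{BK}
\|\mu_\varphi\|_{a,N}\le\orho(0)\Bigl|\frac\pi q\Bigr|^N\max_k\,|c_k|\,\orho([k/q^N]).
\end{equation}
The factor $\orho(0)>1$ is removed in \cite[Theorem 4.3]{BK} when $e\le p-1$. Our first result removes it in general and shows that the outcome is sharp.

\begin{theorem}\label{T1}
For every coordinate $t$, every $N\ge0$ and every $a\in\cO_K$,
$$\|\mu_\varphi\|_{a,N}\le\Bigl|\frac\pi q\Bigr|^N\max_k\,|c_k|\,\orho([k/q^N]).$$
For each $k$ there is $\varphi\in t^k\OC[[t]]$ with $\|\mu_\varphi\|_{a,N}=|\pi/q|^N\orho([k/q^N])$.
\end{theorem}

Thus the weights attached to the $|c_k|$ here are the best non-increasing ones. The best weights of all are the numbers $\|\mu_{t^k}\|_N$, which depend on the coordinate. As in \cite{AB2,Ka1}, we take
\begin{equation}\label{log}
\lambda(t)=\sum_{m\ge0}\frac{t^{q^m}}{\pi^m}.
\end{equation}
For $j=hi+l$ with $i\ge0$ and $0\le l<h$, put
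$$\zeta'_j=p^l\Bigl(\kappa+\frac i{eq}\Bigr),\qquad \zeta''_j=\frac1p+p^l\Bigl(\kappa+\frac ie-1\Bigr),\qquad\zeta_j=\max(\zeta'_j,\zeta''_j).$$
Call $j\le d-1$ \emph{exceptional} if $\zeta'_j=\zeta''_j$ and $(p/\pi^e)^{q-q/p^{l+1}}\equiv1 \bmod\pi$. For $0\le j\le d-1$ define
$$w_j=\frac1{p-1}-\zeta_j+\begin{cases}p^l(q-1)/(eq^2)&\text{if $j$ is exceptional,}\\0&\text{otherwise,}\end{cases}$$
and extend the sequence by $w_{j+d-1}=w_j/p$ for $j\geq0$. The two rules give the same $w_{d-1}$. If $h=1$ or $e\le p$, then $\zeta_j'>\zeta_j''$ for all $j\le d-1$, so no index is exceptional. Next put
$$\alpha_{N,j}=\frac1{p-1}-p^lq^{\max(i-N,0)}\kappa,\qquad w_{N,j}=\min(w_j,\alpha_{N,j}).$$
We write $n_j$ for the digits of $n$ in base $p$, and define
$$W(n)=\sum_jn_jw_j,\qquad W_N(n)=\sum_jn_jw_{N,j},\qquad C_N=(p-1)\sum_j(\alpha_{N,j}-w_{N,j}).$$
The last sum has finitely many nonzero terms. Finally, let $E_N(0)=0$, and for $k\ge1$ let
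$$E_N(k)=\max_{0\le b\le N,\ q^b\mid k}\bigl\{C_{N-b}+W_{N-b}(k/q^b-1)+w_0-v(k/q^b)\bigr\}.$$
The following is our main result.

\begin{theorem}\label{T2}
Let $\lambda$ be given by \eqref{log}, and let $N,n,k\ge0$.

i) We have $v(P_n(\varpi_p))=W(n)$ and $\|P_n(x\varpi_p)\|_N=p^{-W_N(n)}$.

ii) We have $\|\mu_{t^k}\|_N=p^{E_N(k)}$. Moreover $E_N(k)\le C_N+W_N(k)$, with equality if $q\nmid k$.

iii) For every rigid analytic $\varphi=\sum c_kt^k$,
$$\max_k|c_k|\,p^{W_N(k)}\le\|\mu_\varphi\|_N\le\max_k|c_k|\,p^{E_N(k)}.$$
No single weight on either side can be improved.
\end{theorem}

\begin{corollary}\label{C3}
Let $e_{N,n}=P_n(x\varpi_p)/\gamma_n$, where $v(\gamma_n)=W_N(n)$, and let $L_N$ be the closed $\OC$-span of the $e_{N,n}$. These functions form a Banach basis of $LA_N$, and $L_N\subset LA_{N,0}$. For $c\in\bbC_p$,
$$c\,LA_{N,0}\subset L_N\iff v(c)\ge C_N .$$
No other rescaling of the $P_n$ inside $LA_{N,0}$ gives a smaller constant. We have $p^{C_N}\le\orho(0)|\pi/q|^N$, and $p^{C_N}|q/\pi|^N$ tends to $\orho(0)\,p^{-(p-1)\sum_jw_j}>0$ as $N\to\infty$.
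\end{corollary}

The constant in \cite[Corollary 4.8]{BK} is $\orho(0)^2|\pi/q|^N$, or $|\pi/q|^{N+1}$ if $e\le p-1$. So its exponential growth in $N$ is unavoidable for this basis. One might hope that another coordinate restores Amice's exact formula. It does not.

\begin{proposition}\label{P4}
Let $N\ge1$ and let $t$ be any coordinate on $\cG$. The functions $P_n(x\varpi_p)$ are not orthogonal in $LA_N$, and there are no real numbers $r_k$ such that $\|\mu_\varphi\|_N=\max_k|c_k|r_k$ for all $\varphi$.
\end{proposition}

For $K=\bbQ_{p^2}$ and the coordinate \eqref{log}, non-orthogonality is recorded in \cite[\S1]{Ka1}, where the case of odd $p$ is derived from Scanlon's thesis \cite{Sc}.

The proofs have two parts. In \S\ref{S3} we factor $\exp(x\varpi_p\lambda(t))$ into Artin--Hasse exponentials. This method is due to Katagiri \cite{Ka2}, who uses a Frobenius relation modulo $p$. In the ramified case that congruence leaves the first components undetermined, so we solve the exact relation in characteristic zero. In \S\ref{S4} we replace the power sum estimates of \cite{BK} by a residue formula, which isolates the leading term of the trace operator.

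\section{The Fourier transform of Schneider and Teitelbaum}

The period $\varpi_p$ is defined by the condition that $\exp(\varpi_p\lambda(t))$ generates the $\cO_K$-module $\mathrm{Hom}_{\OC}(\cG,\widehat{\mathbb G}_m)$. By the appendix of \cite{ST}, $v(\varpi_p)=\frac1{p-1}-\kappa=w_0$. This is positive because $K\neq\bbQ_p$. We put
$$G_x(t)=\exp(x\varpi_p\lambda(t))=\sum_nP_n(x\varpi_p)t^n,$$
which lies in $\OC[[t]]$ for $x\in\cO_K$. Let $\partial=\lambda'(t)^{-1}d/dt$. We write $\langle H\rangle_n$ for the coefficient of $t^n$ in a series $H$, and recall that $P_n(\partial)H|_{t=0}=\langle H\rangle_n$ \cite[Lemma 4.2]{ST}. On series with bounded coefficients, define $\psi$ by
$$\psi(H)([\pi](t))=\frac1q\sum_{\eta\in\cG[\pi]}H(t\oplus\eta).$$
We use the following results. Part i) is the main theorem of \cite{ST}. Part ii) is the formula for $\mu_\varphi$ in \cite[\S4]{BK}. Part iii) follows from \cite[Theorem 4.7]{BK} and \eqref{BK}.

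\begin{theorem}[\cite{ST,BK}]\label{ST}
i) The map $\mu\mapsto\int G_x(t)\,d\mu(x)$ is a bijection from the $K$-locally analytic distributions on $\cO_K$ to the rigid analytic functions on the open unit disc. Its inverse is $\varphi\mapsto\mu_\varphi$.

ii) If $\varphi$ has bounded coefficients and $f$ is a polynomial, then
$$\int_{a+\pi^N\cO_K}f\Bigl(\frac{x-a}{\pi^N}\Bigr)d\mu_\varphi=f(\varpi_p^{-1}\partial)\,\psi^N(G_{-a}\varphi)\big|_{t=0}.$$

iii) Polynomials are dense in $LA_N$, and $\mu_\varphi=\sum c_k\mu_{t^k}$ with convergence for $\|\cdot\|_N$.
\end{theorem}

The distribution $\mu_\varphi$ depends only on $\varphi$ as a function on $\cG$, not on the coordinate. Since $\partial G_x=x\varpi_pG_x$, we have
\begin{equation}\label{xmu}
x\cdot\mu_\varphi=\varpi_p^{-1}\mu_{\partial\varphi}.
\end{equation}
From now on $\lambda$ is given by \eqref{log} unless we say otherwise.

\section{Witt components}\label{S3}

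In this section we compute the valuations of the coefficients of $G_a$. Call a real sequence $(\omega_j)_{j\ge0}$ \emph{admissible} if $\omega_{j+1}\le p\omega_j$ for all $j$, and \emph{strictly admissible} if these inequalities are strict. Suppose that $\omega$ is admissible and $n=\sum\nu_jp^j$ with integers $\nu_j\ge0$. Carrying digits shows that
\begin{equation}\label{carry}
\textstyle\sum\nu_j\omega_j\ge\sum n_j\omega_j .
\end{equation}
If $\omega$ is strictly admissible, equality holds only when $\nu_j=n_j$ for all $j$. By \eqref{carry}, the \emph{digit sum} $n\mapsto\sum n_j\omega_j$ is subadditive.

\begin{lemma}\label{weights}
i) For $j=hi+l\le d-1$ we have $\zeta_j\ge\kappa$ and $\zeta_{j+1}\le p\zeta_j\le1+\kappa$. The last inequality is strict if $j<d-1$. If $l=h-1$, then
\begin{equation}\label{gap}
p\zeta_j=p\zeta_j'=\kappa+\frac{i+1}e,\qquad p\zeta_j-\zeta_{j+1}=\min\Bigl\{\frac{(i+1)(q-1)}{eq},\,1-\frac1p\Bigr\}.
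\end{equation}

ii) The sequence $(w_j)$ is strictly admissible, and $0<w_j\le w_0$. We have $w_j\le\alpha_{N,j}$ for $j<h(N+1)$, with equality for $j<h$.
\end{lemma}

\begin{proof}
i) We have
$$eqp^{-l}(\zeta'_j-\zeta''_j)=(e-i)(q-1)-e(q/p^{l+1}-1).$$
So $\zeta_j'>\zeta_j''$ if $i=0$ or $l=h-1$, and \eqref{gap} follows by substitution. If $l<h-1$, then $\zeta'_{j+1}=p\zeta'_j$ and $\zeta''_{j+1}<p\zeta''_j$. Finally $p\zeta''_j\le1$ because $\kappa\le1/e$, and $p\zeta'_j\le\kappa+(i+1)/e$ with equality only for $l=h-1$.

ii) An exceptional $j$ has $i\ge1$. Hence $p^l\kappa\le\frac1{p-1}-w_j\le\zeta_j$ for $j\le d-1$, with equalities if $i=0$. By i), this gives $w_0/p<w_j\le w_0$ for $j\le d-2$. The first assertion now follows from $w_{j+d-1}=w_j/p$. The second is clear for $j\le d-1$. For larger $j$, use
$$w_j\le\frac{w_0}p=\frac1{p-1}-\frac{1+\kappa}p\le\frac1{p-1}-\frac{q\kappa}p.\qedhere$$
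\end{proof}

We use $p$-typical Witt vectors $z=(z_0,z_1,\dots)$ over a valued extension of $\bbC_p$, with Frobenius $F$ and Verschiebung $V$; see \cite[Chapter III]{Ha}. Let $\mathrm{AH}(t)=\exp(\sum_m t^{p^m}/p^m)\in\bbZ_p[[t]]$. If $z$ has ghost components $z^{(m)}$, then
$$\prod_j\mathrm{AH}(z_jt^{p^j})=\exp\Bigl(\sum_m z^{(m)}t^{p^m}/p^m\Bigr).$$
We say that $z$ is \emph{$\omega$-bounded} if $v(z_j)\ge\omega_j$ for all $j$.

\begin{lemma}\label{witt}
Let $\omega$ be admissible.

i) The $j$-th component of a sum of $\omega$-bounded vectors is the sum of their $j$-th components, plus an error of valuation at least $p\omega_{j-1}$. There is no error for $j=0$. In particular the sum is $\omega$-bounded.

ii) If $z$ is $\omega$-bounded, then $v((Fz)_j-z_j^p-pz_{j+1})\ge1+p\omega_j$. Only the hypotheses on indices $\le j$ are needed here.

iii) If $z$ is $\omega$-bounded, then $\langle\prod_j\mathrm{AH}(z_jt^{p^j})\rangle_n$ has valuation at least $\sum n_j\omega_j$. Equality holds if $\omega$ is strictly admissible and $v(z_j)=\omega_j$ whenever $n_j\ne0$.
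\end{lemma}

\begin{proof}
Give $z_m$ the weight $p^m$. An integral polynomial in components of index $\le j$ that is isobaric of weight $p^{j+1}$ has valuation at least $p\omega_j$, since $\omega_m/p^m$ is non-increasing. The error in i) is such a polynomial, with $j-1$ in place of $j$. The error in ii) is $p$ times such a polynomial. Part iii) follows from \eqref{carry}, as the coefficient of $t^\nu$ in $\mathrm{AH}$ is the unit $1/\nu!$ for $\nu<p$.
\end{proof}

Let $u(x)$ be the Witt vector whose ghost component of index $hm$ is $(q/\pi)^m\varpi_px$ for each $m\ge0$, and whose other ghost components vanish. Then $u$ is additive in $x$, and $G_x=\prod_j\mathrm{AH}(u_j(x)t^{p^j})$. For $x\in\cO_K$, the integrality of $G_x$ gives $u_j(x)\in\OC$ by induction on $j$. Let $U(y)$ have ghost components $(y,0,0,\dots)$. Comparing ghost components, we find
\begin{equation}\label{uU}
u(x)=\sum_{m\ge0}V^{hm}U(\varpi_px/\pi^m),\qquad Fu(x)=V^{h-1}u(px/\pi).
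\end{equation}
Fix $\delta$ with $\delta^{p-1}=-p$. The component $U_l(y)$ is a monomial of degree $p^l$, and $FU(y)=0$. Lemma \ref{witt} ii) and induction on $l$ therefore give
\begin{equation}\label{U}
U_l(\delta y)\in\delta y^{p^l}(1+p\OC).
\end{equation}

\begin{lemma}\label{explicit}
i) The polynomial $u_j(\pi^Ny)$ in $y$ has no constant term. Its Gauss valuation is at least $\frac1{p-1}-p^{j-hN}\kappa$, with equality if $j\ge hN$.

Now let $x\in\cO_K^\times$ and $b\ge0$. Put $\beta=x\varpi_p/\delta$, so that $v(\beta)=-\kappa$.

ii) For $0\le i\le b$ and $0\le l<h$, we have $u_{hi+l}(\pi^bx)\in\delta(\pi^{b-i}\beta)^{p^l}(1+\pi\OC)$.

iii) We have $u(\pi^bx)\equiv V^{hb}u(x)$ componentwise modulo $\delta$.
\end{lemma}

\begin{proof}
We use the first formula of \eqref{uU}, together with \eqref{U}.

i) Let $\omega_j$ be the stated bound, so that $p\omega_{j-1}=\omega_j+1$. The $j$-th component of the $m$-th summand is zero for $j<hm$. Otherwise it is a monomial of degree $p^{j-hm}$ and valuation
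$$\frac1{p-1}+p^{j-hm}\Bigl(\frac{N-m}e-\kappa\Bigr).$$
For $m<N$ this exceeds $\omega_j$. For $m=N+r$ it is at least $\omega_j$, because $1+r(q-1)\le q^r$, and it equals $\omega_j$ for $r=0$. The degrees of these monomials are distinct, so Lemma \ref{witt} i) gives the claim.

ii) Put $\theta=v(\pi^{b-i}\beta)$ and $\omega_j=\frac1{p-1}+p^{j-hi}\theta$. Summands with $m>i$ do not affect the component $hi+l$. The summand $m=i$ is $\omega$-bounded and gives the main term. For $m<i$ we have $\theta+(i-m)/e\ge0$, so the $j$-th component of the $m$-th summand has valuation at least
$$\frac1{p-1}+p^{j-hi}q^{i-m}\Bigl(\theta+\frac{i-m}e\Bigr)\ge\omega_j+\frac{p^{j-hi}}e.$$
Apply Lemma \ref{witt} i), noting again that $p\omega_{j-1}=\omega_j+1$.

iii) The summands with $m\ge b$ add up to $V^{hb}u(x)$. The others have all components in $\delta\OC$, since $v(\pi\beta)\ge0$.
\end{proof}

\begin{proposition}\label{uj}
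For $x\in\cO_K^\times$ and $j\ge0$, we have $v(u_j(x))=w_j$.
\end{proposition}

\begin{proof}
Put $y_j=u_j(x)/\delta$, and let $x'$ be the unit $px/\pi^e$.

\emph{Step 1: the Frobenius relation.} The second formula of \eqref{uU} and Lemma \ref{explicit} iii) with $b=e-1$ give
\begin{equation}\label{period}
u_{j+d-1}(x)^p\equiv u_j(x')\bmod\delta\qquad(j\ge0).
\end{equation}
Since $w_j<v(\delta)$ and $d\ge2$, it suffices by induction to prove the proposition for $j\le d-1$ and all units $x$. Also $v(u_1(x'))\ge\frac1{p-1}-p\kappa$ by Lemma \ref{explicit} i). Hence \eqref{period} gives $v(y_d)\ge-\kappa-1/p=-\zeta_d$.

Put $\sigma_{hi+l}=p^{-1}(p\beta/\pi^i)^{p^l}$ for $i\ge1$, and $\sigma_l=0$, where $0\le l<h$. Lemma \ref{explicit} ii), applied to $x'$ with $b=e-1$, shows that
\begin{equation}\label{Fu}
(Fu(x))_j\in p\delta\sigma_{j+1}(1+\pi\OC)\qquad(0\le j\le d-1).
\end{equation}
If $\sigma_{j+1}\neq0$, its valuation is $-p\zeta'_j$ when $h\mid j+1$, and $-p\zeta''_j$ otherwise. In all cases $v(\sigma_{j+1})\ge-p\zeta_j$.

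\emph{Step 2: we have $v(y_j)\ge-\zeta_j$ for $j\le d$.} Suppose that
$$\epsilon=\max_{j\le d}\,p^{-j}(-\zeta_j-v(y_j))$$
is positive, and let $j$ be the largest index attaining the maximum. Then $j<d$. By Lemma \ref{weights} i), the sequence $\omega_m=\frac1{p-1}-\zeta_m-p^m\epsilon$ is admissible for $m\le j$. Moreover $v(u_m(x))\ge\omega_m$, with equality for $m=j$. Now $(Fu(x))_j$ has valuation greater than $p\omega_j$ by \eqref{Fu}. So does $pu_{j+1}(x)$, by the maximality of $j$ and $\zeta_{j+1}\le p\zeta_j$. Since $v(u_j(x)^p)=p\omega_j$, this contradicts Lemma \ref{witt} ii).

We now apply Lemma \ref{witt} ii) with $\omega_m=\frac1{p-1}-\zeta_m$ and divide by $\delta^p=-p\delta$. This gives
\begin{equation}\label{lin}
v(y_j^p-y_{j+1}+\sigma_{j+1})\ge\frac1e-p\zeta_j\qquad(0\le j\le d-1),
\end{equation}
where each of the three terms has valuation at least $-p\zeta_j$.

\emph{Step 3: the exact values.} Let $j=hi+l\le d-1$. For $i=0$ the claim is Lemma \ref{explicit} ii). So let $i\ge1$, which forces $e\ge2$, and put $s=h-1-l$. We compute modulo elements of valuation at least $1/e-p^{s+1}\zeta_j$.

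For $0\le m\le s$ we have $\zeta_{j+m}\le p^m\zeta_j$. Raising the relation \eqref{lin} at $j+m$ to the power $p^{s-m}$ therefore gives
$$y_{j+m}^{p^{s-m+1}}\equiv y_{j+m+1}^{p^{s-m}}-\sigma_{j+m+1}^{p^{s-m}}.$$
Adding these congruences, we obtain
$$y_j^{p^{s+1}}\equiv y_{h(i+1)}-\frac\beta{\pi^{i+1}}-\sum_{m=0}^{s-1}p^{q-p^{s-m}}\frac{\beta^q}{\pi^{iq}}.$$
The term $\beta/\pi^{i+1}$ has valuation $-p^{s+1}\zeta'_j$. Since $i\ge1$ and $e\ge2$, the minimum in \eqref{gap} is at least $1/e$, so $y_{h(i+1)}\equiv0$. If $s=0$, the sum is empty and $\zeta_j=\zeta_j'$, so we are done. If $s\ge1$, the term $m=0$ has valuation $-p^{s+1}\zeta''_j$, and the later terms are multiples of $p$ times it. Thus
\begin{equation}\label{two}
y_j^{p^{s+1}}\equiv-\frac\beta{\pi^{i+1}}\bigl(1+\xi\pi\beta^{q-1}\bigr),\qquad\xi=\frac{p^{q-p^s}}{\pi^{i(q-1)}}.
\end{equation}
If $\zeta'_j\ne\zeta''_j$, the two terms on the right have different valuations, and $v(y_j)=-\zeta_j$.

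Suppose that $\zeta'_j=\zeta''_j$. Then $i(q-1)=e(q-p^s)$, so $\xi=(p/\pi^e)^{q-p^s}$ is a unit. By \eqref{lin} at $h-1$ and Lemma \ref{explicit} ii),
$$\pi\beta^{q-1}\equiv-1+\pi y_h/\beta\bmod\pi .$$
Since $\zeta'_h-\zeta''_h=\frac1{eq}+1-\frac1p-\frac1e>0$, the cases already treated give $v(y_h)=-\zeta_h'$. Hence $v(\pi y_h/\beta)=(q-1)/(eq)$, which lies strictly between $0$ and $1/e$. The bracket in \eqref{two} is congruent to $1-\xi+\xi\pi y_h/\beta$ modulo $\pi$. It is therefore a unit if $\xi\not\equiv1\bmod\pi$, and has valuation $(q-1)/(eq)$ if $\xi\equiv1\bmod\pi$. Dividing by $p^{s+1}=q/p^l$ gives $v(u_j(x))=w_j$ in both cases.
\end{proof}

\begin{corollary}\label{Pa}
Let $a\in\pi^b\cO_K$ and $0\le r<q^b$. Then
$$v(P_{r+q^bm}(a\varpi_p))\ge\frac{\sum_jr_j}{p-1}+W(m).$$
Equality holds if $r=0$ and $a\in\pi^b\cO_K^\times$.
\end{corollary}

\begin{proof}
Let $\omega_j=1/(p-1)$ for $j<hb$ and $\omega_{j+hb}=w_j$ for $j\ge0$. This sequence is strictly admissible. For $a\in\pi^b\cO_K^\times$, Proposition \ref{uj} and Lemma \ref{explicit} iii) give $v(u_j(a))\ge\omega_j$, with equality for $j\ge hb$. Any other $a\in\pi^b\cO_K$ is a sum of two such elements, so $u(a)$ is still $\omega$-bounded. Apply Lemma \ref{witt} iii).
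\end{proof}

\section{Traces}\label{S4}

We next find the leading term of $\psi^N$. The relevant digit sum is
\begin{equation}\label{A}
A_N(n)=\sum_jn_j\alpha_{N,j}=v\Bigl(\frac{\varpi_p^n}{n!}\Bigr)+\frac1e\sum_{i=1}^N\Bigl[\frac n{q^i}\Bigr].
\end{equation}
The second equality follows from Legendre's formula. The last sum is the one that occurs in Amice's interpolation on $\cO_K$ \cite{Am}. Directly from the definition of $\alpha_{N,j}$, we have
\begin{gather}
0\le p\alpha_{N,j}-\alpha_{N,j+1}\le1,\qquad\alpha_{N,j+h}\le\alpha_{N,j},\qquad(p-1)\sum_{i=j}^{j+h-1}\alpha_{N,i}\le v(q/\pi),\label{A1}\\
A_N(r+q^bm)=A_b(r)+A_{N-b}(m),\qquad A_b(q^b-1)=b\,v(q/\pi),\label{A2}
\end{gather}
for $0\le b\le N$ and $0\le r<q^b$. Since $v\binom{m+n}n$ counts the carries in the addition of $m$ and $n$, the first relation of \eqref{A1} gives
\begin{equation}\label{A3}
A_N(m+n)\le A_N(m)+A_N(n)\le A_N(m+n)+v\tbinom{m+n}n .
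\end{equation}

For the digit sum $B$ of an admissible sequence, put
$$v_B(H)=\inf_n\{v(\langle H\rangle_n)-B(n)\}.$$
By subadditivity, $v_B(H_1H_2)\ge v_B(H_1)+v_B(H_2)$. By \eqref{A1}, the series $\lambda'=\sum_m(q/\pi)^mt^{q^m-1}$ has $v_{A_N}(\lambda')\ge0$. The same then holds for $1/\lambda'=\sum_n(1-\lambda')^n$. Hence \emph{multiplication by $\lambda'$ preserves $v_{A_N}$}.

Write $[\pi](t)=t^q+\pi g(t)$ with $g\in t\cO_K[[t]]$.

\begin{lemma}\label{g}
For all $N\ge0$ and $n\ge1$, we have $v_{A_N}(g^n)\ge-A_N(n)$.
\end{lemma}

\begin{proof}
We drop the index $N$. Let $\mathcal H$ be the set of $\phi\in t\bbC_p[[t]]$ with $v_A(\phi^n)\ge-A(n)$ for all $n\ge1$. It is enough to test this condition for $n=p^r$. The set $\mathcal H$ contains $t$ and is closed under $t$-adic limits. It is an additive group by the binomial theorem and \eqref{A3}.

The identity $\lambda([\pi](t))=\pi\lambda(t)=\pi t+\lambda(t^q)$ says that $g$ is the fixed point of the $t$-adic contraction
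$$\phi\longmapsto t-\sum_{m\ge1}\sum_{i=1}^{q^m}c_{m,i}\,\phi^it^{q(q^m-i)},\qquad c_{m,i}=\pi^{i-1-m}\binom{q^m}i.$$
So it suffices to show that each term of the sum lies in $\mathcal H$ when $\phi$ does. By \eqref{A1} we have $A(qn)\le A(n)$. It is therefore enough to prove, for all $r\ge0$, that
\begin{equation}\label{need}
A(ip^r)+A((q^m-i)p^r)\le\alpha_r+p^rv(c_{m,i}).
\end{equation}
Let $s=v(i)$ and $s'=\lceil s/h\rceil$. Adding the digits of $i$ and $q^m-i$, we see that the left side equals
$$\alpha_{r+s}+(p-1)\sum_{j=s}^{hm-1}\alpha_{r+j}
=\alpha_{r+hs'}+\sum_{j=s}^{hs'-1}(p\alpha_{r+j}-\alpha_{r+j+1})+(p-1)\sum_{j=hs'}^{hm-1}\alpha_{r+j}.$$
By \eqref{A1} this is at most $\alpha_r+\gamma$, where $\gamma=hs'-s+(m-s')(h-1/e)\ge0$. On the other hand $i-1\ge s\ge s'$, so
$$v(c_{m,i})=hm-s+\frac{i-1-m}e\ge\gamma.$$
This proves \eqref{need}.
\end{proof}

For $H\in\OC[[t]]$, put $T(H)=(q/\pi)\lambda'\psi(H/\lambda')$. Then
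\begin{equation}\label{psiT}
\psi^N(H)=(\pi/q)^N\,T^N(\lambda'H)/\lambda'.
\end{equation}

\begin{lemma}\label{res}
For $H\in\OC[[t]]$ and $m\ge0$,
$$\langle T(H)\rangle_m=\sum_{i\ge0}(-\pi)^i\binom{m+i}i\langle g^iH\rangle_{q(m+i+1)-1}.$$
In particular, $T$ preserves $\OC[[t]]$.
\end{lemma}

\begin{proof}
Choose $r\in|\bbC_p^\times|$ with $|\pi|<r^q<1$, and let $s\in\bbC_p$ satisfy $|s|<r^q$. On the circle $|t|=r$, the term $t^q$ dominates $[\pi](t)-s$. So all $q$ roots $\tau$ of $[\pi](\tau)=s$ satisfy $|\tau|<r$. We have $[\pi]'(\tau)\lambda'(s)=\pi\lambda'(\tau)$. Hence the roots are simple, and
$$T(H)(s)=\sum_\tau\frac{H(\tau)}{[\pi]'(\tau)}.$$
This is the sum of the residues of $H/([\pi](t)-s)$. Subtracting the polar parts leaves a function analytic on $|t|\le r$. So the sum equals the coefficient of $t^{-1}$ in the Laurent expansion on $|t|=r$. On that circle
$$\frac1{[\pi](t)-s}=\sum_{m,i\ge0}s^m(-\pi g)^i\binom{m+i}it^{-q(m+i+1)}.$$
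Comparing coefficients of $s^m$ gives the formula.
\end{proof}

\begin{proposition}\label{lead}
Let $H\in\OC[[t]]$ and $m\ge0$, and put $n=q^N(m+1)-1$. Then
$$v\bigl(\langle T^N(H)\rangle_m-\langle H\rangle_n\bigr)\ge v_{A_N}(H)+N\,v(q/\pi)+A_0(m)+\frac1e .$$
\end{proposition}

\begin{proof}
The case $N=0$ is trivial. Let $N\ge1$ and $c=v_{A_N}(H)+v(q/\pi)$. By Lemma \ref{g} and \eqref{A2}, the $i$-th term in Lemma \ref{res} has valuation at least
$$c+\frac ie+v\tbinom{m+i}i+A_{N-1}(m+i)-A_N(i).$$
By \eqref{A3} and \eqref{A}, this is at least $c+A_{N-1}(m)+(i-[i/q^N])/e$. For $i\ge1$ we have $i-[i/q^N]\ge1$. Hence, for every $m$,
\begin{equation}\label{one}
v\bigl(\langle T(H)\rangle_m-\langle H\rangle_{q(m+1)-1}\bigr)\ge c+A_{N-1}(m)+\frac1e.
\end{equation}
Including the term $i=0$, we also get $v_{A_{N-1}}(T(H))\ge c$. Now apply the case $N-1$ to $T(H)$, and use \eqref{one} with $q^{N-1}(m+1)-1$ in place of $m$. By \eqref{A2}, both errors satisfy the stated bound.
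\end{proof}

\section{Optimal integral structures}

We start with the norms of the polynomials.

\begin{proof}[Proof of Theorem \ref{T2} i)]
The first formula is Corollary \ref{Pa} with $b=0$. For the second, give $\bbC_p(y)$ the Gauss valuation and write
$$u(a+\pi^Ny)=u(a)+u(\pi^Ny).$$
By Lemma \ref{weights} ii), $w_{N,j}=\min\{w_j,\frac1{p-1}-p^{j-hN}\kappa\}$, and the minimum is $w_j$ when $j<hN$. So $(w_{N,j})_j$ is a minimum of two strictly admissible sequences, and is strictly admissible.

Both summands are bounded by this sequence, by Lemma \ref{explicit} i) and the proof of Corollary \ref{Pa}. Lemma \ref{witt} then gives $\|P_n(x\varpi_p)\|_{a,N}\le p^{-W_N(n)}$ for every $a$. Let $a$ be a unit. Then $u_j(a)$ is a constant of valuation $w_j$, while $u_j(\pi^Ny)$ has no constant term. Hence $u_j(a+\pi^Ny)$ has valuation exactly $w_{N,j}$, by Lemmas \ref{explicit} i) and \ref{witt} i). Equality now follows from Lemma \ref{witt} iii).
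\end{proof}

Lemma \ref{explicit} i) and Proposition \ref{uj} give $w_j\ge\alpha_{0,j}$. Thus $W_0=A_0$ and $C_0=0$. The next proposition is the common source of the remaining estimates.

\begin{proposition}\label{key}
Let $\varphi\in\OC[[t]]$ and $a\in\cO_K$, and put $H=\lambda'G_{-a}\varphi$. Then
$$\|\mu_\varphi\|_{a,N}\le p^{-v_{A_N}(H)}.$$
Equality holds if the infimum defining $v_{A_N}(H)$ is attained at some $n\equiv-1\bmod q^N$.
\end{proposition}

\begin{proof}
The polynomials $(m!/\varpi_p^m)P_m(\varpi_py)$ are monic of degree $m$. They have Gauss norm one by Theorem \ref{T2} i) with $N=0$. So they form an orthonormal basis of the Tate algebra. By Theorem \ref{ST} ii),
$$\int_{a+\pi^N\cO_K}P_m\Bigl(\varpi_p\frac{x-a}{\pi^N}\Bigr)d\mu_\varphi=\langle\psi^N(G_{-a}\varphi)\rangle_m .$$
Together with \eqref{psiT}, this shows that $\|\mu_\varphi\|_{a,N}=p^{-c}$, where
$$c=v_{A_0}(\psi^N(G_{-a}\varphi))=v_{A_0}(T^N(H))-N\,v(q/\pi).$$
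Since $A_N(q^N(m+1)-1)=N\,v(q/\pi)+A_0(m)$, both assertions follow from Proposition \ref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $R_k=|\pi/q|^N\orho([k/q^N])$. By Theorem \ref{ST} iii), it suffices to show that $R_k$ is the maximum of $\|\mu_\varphi\|_{a,N}$ over $\varphi\in t^k\OC[[t]]$. This statement does not depend on the coordinate, so we may use \eqref{log}.

We have $\alpha_{N,j}>0$ for $j<hN$, and $p^{A_0(m)}=|m!/\varpi_p^m|$. By \eqref{A2}, it follows that $\max_{n\ge k}p^{A_N(n)}=R_k$, and that this maximum is attained at some $n\equiv-1\bmod q^N$. Proposition \ref{key} gives the upper bound. It gives equality for $\varphi=t^nG_a/\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} ii)]
The case $k=0$ is clear, since $\mu_1$ is the Dirac measure at $0$. Let $k\ge1$.

\emph{Step 1: upper bounds.} Fix $0\le b\le N$ and put $M=N-b$. Define
$$B(r+q^bm)=A_b(r)+W_M(m)\qquad(0\le r<q^b).$$
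This is the digit sum of an admissible sequence, because $w_{M,0}=\alpha_{N,hb}$. By \eqref{A2} we have $A_N(n)\le B(n)+C_M$ for all $n$. For $a\in\pi^b\cO_K$, Corollary \ref{Pa} gives $v_B(G_{-a})\ge0$. Hence
\begin{equation}\label{up}
v_{A_N}(G_{-a}t^n)\ge-C_M-B(n)\qquad(a\in\pi^b\cO_K,\ n\ge0).
\end{equation}
If $q^b\mid k$, Proposition \ref{key} yields
\begin{equation}\label{up2}
\|\mu_{t^k}\|_{a,N}\le p^{C_M+W_M(k/q^b)}\qquad(a\in\pi^b\cO_K).
\end{equation}
The case $b=0$ shows that $\|\mu_{t^k}\|_N\le p^{C_N+W_N(k)}$.

\emph{Step 2: an exact norm.} Suppose that $q^b\mid k$ and $a\in\pi^b\cO_K^\times$. Put $m=k/q^b-1$. Let $J$ be the finite set of indices $j$ with $j<hM$ or $w_j<\alpha_{M,j}$. Then $w_{M,j}=w_j$ for $j\in J$, and $w_{M,j}=\alpha_{M,j}$ for $j\notin J$. Put
$$m'=\sum_{j\in J}(p-1-m_j)p^j,\qquad n=k-1+q^bm'.$$
There is no carry in $m+m'$, and the digits of $m+m'$ at places in $J$ equal $p-1$. Therefore $n\equiv-1\bmod q^N$, and
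$$A_N(n)=b\,v(q/\pi)+A_M(m+m')=B(k-1)+W(m')+C_M .$$
By Corollary \ref{Pa}, the coefficient $\langle G_{-a}t^{k-1}\rangle_n=P_{q^bm'}(-a\varpi_p)$ has valuation $W(m')$. So the bound \eqref{up} for $G_{-a}t^{k-1}$ is attained at the exponent $n$. Proposition \ref{key} gives
$$\|\mu_{t^{k-1}/\lambda'}\|_{a,N}=p^{C_M+b\,v(q/\pi)+W_M(m)}.$$
By \eqref{xmu}, we have $(x/\pi^b)\mu_{t^k}=k(\pi^b\varpi_p)^{-1}\mu_{t^{k-1}/\lambda'}$. It follows that
\begin{equation}\label{exact}
\|(x/\pi^b)\mu_{t^k}\|_{a,N}=p^{D_b},\qquad D_b=C_M+W_M(m)+w_0-v(k/q^b).
\end{equation}

\emph{Step 3: conclusion.} Let $c$ be the largest $b\le N$ with $q^b\mid k$. Suppose that $b<c$ and $a\in\pi^b\cO_K^\times$. On $a+\pi^N\cO_K$, the function $x/\pi^b$ and its inverse are analytic of norm one. So \eqref{exact} gives $\|\mu_{t^k}\|_{a,N}=p^{D_b}$.

Now take $b=c$. The function $x/\pi^c$ has norm at most one on $\pi^c+\pi^N\cO_K$, so $\|\mu_{t^k}\|_{\pi^c,N}\ge p^{D_c}$. Put $s=v(k/q^c)$. Either $s<h$ or $M=0$. In both cases $w_{M,j}=\alpha_{0,j}$ for $j\le s$, and so
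$$W_M(m)+w_0-W_M(m+1)=\sum_{j<s}(p\alpha_{0,j}-\alpha_{0,j+1})=s.$$
Thus $D_c=C_M+W_M(k/q^c)$. By \eqref{up2}, $p^{D_c}$ is the maximum of $\|\mu_{t^k}\|_{a,N}$ over $a\in\pi^c\cO_K$. We conclude that
$$\|\mu_{t^k}\|_N=\max_{b\le c}p^{D_b}=p^{E_N(k)}.$$
If $q\nmid k$, then $c=0$ and $E_N(k)=C_N+W_N(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} iii)]
The upper bound follows from ii) and Theorem \ref{ST} iii). It is an equality for each $\varphi=t^k$. The lower bound follows from i) and $c_k=\int P_k(x\varpi_p)\,d\mu_\varphi$. The functionals $f\mapsto\pi^{Nm}f^{(m)}(a)/m!$ are distributions of norm one, and $\|f\|_N$ is the maximum of their absolute values at $f$. Taking $f=P_k(x\varpi_p)$, we find for each $k$ a distribution with $|c_k|p^{W_N(k)}=\|\mu_\varphi\|_N=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By Theorem \ref{T2}, the $e_{N,n}$ have norm one. The dual functionals $a_n(f)=\gamma_n\int f\,d\mu_{t^n}$ have norm at most $p^{C_N}$, with equality for $n=1$. For a polynomial $f$, we have $a_n(f)=0$ for large $n$ and $f=\sum a_n(f)e_{N,n}$. By density, $a_n(f)\to0$ and the same expansion holds for every $f\in LA_N$. Hence the $e_{N,n}$ form a Banach basis, and $L_N$ is defined by the conditions $|a_n(f)|\le1$. This proves the equivalence. Any multiple of $P_n(x\varpi_p)$ in $LA_{N,0}$ lies in $L_N$, so no rescaling does better.

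Finally, Lemma \ref{weights} ii) and \eqref{A2} give
$$C_N=N\,v(q/\pi)-(p-1)\sum_{j<hN}w_j+(p-1)\sum_{j\ge0}\max(\alpha_{0,j}-w_{hN+j},0).$$
The last assertions follow, since $\sum w_j$ converges and $\orho(0)=p^{(p-1)\sum_j\max(\alpha_{0,j},0)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $\widetilde P_n$ be the polynomials of another coordinate $\tilde t$. Multiplying $\tilde t$ by a unit only rescales the Fourier coefficients, so we may assume that $\tilde t=t+O(t^2)$.

Suppose that the $\widetilde P_n(x\varpi_p)$ are orthogonal. Then $\widetilde P_n(x\varpi_p)$ has minimal norm among the polynomials with leading term $\varpi_p^nx^n/n!$. For $1\le n=r+qm<q^2$ with $0\le r<q$, compare it with $(\varpi_p^n/n!)\,x^r(x^q-x)^m$. Since $\|x^q-x\|_N\le|\pi|$, we obtain
$$\|\widetilde P_n(x\varpi_p)\|_N\le p^{-A_1(n)}\le p^{-w_{h-1}}.$$
Now $P_{q^2/p}$ is an integral combination of $\widetilde P_1,\dots,\widetilde P_{q^2/p}$. Hence $w_{2h-1}\ge w_{h-1}$ by Theorem \ref{T2} i). This is false. If $e\ge2$, then $w_{2h-1}=w_{h-1}-1/(ep)$. If $e=1$, then $w_{2h-1}=w_h/p\le w_0/p^2<w_0/p=w_{h-1}$.

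Suppose that weights $r_k$ as in the statement exist. Then $\|\mu_{\tilde t^k}\|_N=r_k$. Testing against the Taylor coefficient functionals gives $\|\widetilde P_k(x\varpi_p)\|_N\le1/r_k$. So every term of a finite sum $f=\sum a_k\widetilde P_k(x\varpi_p)$ has norm at most $\|f\|_N$. This is orthogonality, which we have excluded.
\end{proof}

\section{Relations to Ardakov--Berger's and Katagiri's results}

Write $m=en+r$ with $n\ge0$ and $1\le r\le e$. Using the Newton polygon of $G_1-1$, Ardakov and Berger \cite[Theorem 1.5.2]{AB1} proved that
$$v(P_{q^m/p^{n+1}}(\varpi_p))=\frac1{p^n}\Bigl(\frac1{p-1}-\frac{\kappa+r/e}p\Bigr).$$
This is our value of $w_j$ for $j=n(d-1)+hr-1$.

The remaining $w_j$ are not determined by $p$, $e$ and $h$ alone. For example, let $K=\bbQ_9(\pi)$ with $\pi^4=3\xi$ and $\xi^8=1$. Then $\zeta'_6=\zeta''_6=11/96$, and the index $6$ is exceptional exactly when $\xi=\pm1$. Theorem \ref{T2} gives
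$$v(P_{729}(\varpi_p))=\begin{cases}\frac{37}{96}+\frac2{81}&\text{if }\xi=\pm1,\\[2pt] \frac{37}{96}&\text{otherwise.}\end{cases}$$

If $K$ is unramified, then $w_j=\frac1{p-1}-\frac{p^j}{q-1}$ for $j<h$, and $W$ is the weighted Monna map of \cite{Ka2}. In this case $w_{N,j}=w_j$ for $j<h(N+1)$, and $w_{N,j}=\alpha_{N,j}$ otherwise. So for $\pi=p$, Theorem \ref{T2} i) recovers \cite[Theorem A]{AB2}, \cite[Theorem 1.2]{Ka1} and \cite[Theorem 1.3]{Ka2}. Katagiri proves his formula for $v(P_n(\varpi_p))$ for every $p$-typical logarithm over an unramified field, whereas we treat only \eqref{log}.

Theorem \ref{T2} ii) and the constant $C_N$ appear to be new even for $K=\bbQ_{p^2}$. There $w_j=p^{1-j}/(q-1)$, and we find
$$C_N=N-\frac{1-q^{-N}}{q-1},\qquad\|\mu_t\|_N=p^{\,N+(p-1+q^{-N})/(q-1)}.$$
The corresponding bounds in \cite{BK} are $N+1$ and $p^{N+1}$.

\end{document}
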